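# Supercritical nonlinear damping prevents resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^N$ be a bounded open set, $N\ge3$. We prove that every finite-energy solution of the Dirichlet problem for $u_{tt}-\Delta u+c|u_t|^\alpha u_t=f$ has bounded energy when $f$ is bounded in $L^2(\Omega)$, for every $\alpha>4/(N-2)$. This answers a problem of Haraux that goes back to work of Prodi and Prouse. The bound is linear in $f$ and holds for forces bounded in $L^q$, $q>2N/(N+2)$, a range that is optimal up to the endpoint. Every periodic or almost periodic force produces a unique finite-energy response of the same type, which attracts all solutions.

## 1. Introduction

Consider
$$
u_{tt}-\Delta u+g(u_t)=f(t,x)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}
$$
with model damping $g(v)=c|v|^\alpha v$, where $c,\alpha>0$. Write $U=(u,u_t)$, $\mathcal H=H^1_0(\Omega)\times L^2(\Omega)$ and $\|U\|^2=\|\nabla u\|_2^2+\|u_t\|_2^2$. *Resonance* means that a bounded force produces a solution that is unbounded in $\mathcal H$.

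### Previous results

The study of resonance for (1.1) began with Prodi [17]. A method of Prouse [18], extended by Biroli and Haraux [3, 4, 9], excludes resonance for $f\in L^\infty(\mathbb R_+;L^2)$ when
$$\alpha(N-2)\le4 .$$
Haraux [12] obtained ultimate energy bounds in an abstract setting, under the condition $\|g(v)\|_{H^{-1}}\le C(1+\langle g(v),v\rangle)$. He describes his hypotheses as the most general known to ensure boundedness. This condition fails when $\alpha(N-2)>4$.

For faster growth in dimension $N\geq 3$, the known results require more of the force, such as bounds in stronger norms or anti-periodicity; see [2, 8, 10] and the survey [11, §5]. For $f=0$, Haraux and Tebou [13] obtained decay rates in the supercritical range under additional assumptions on the data. The basic question is Problem 5.1 of [11]:

> Assume $N\ge3$ and $\alpha>4/(N-2)$. Is it still true that the energy of all solutions remains bounded for any exterior force bounded with values in $L^2(\Omega)$?

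To my knowledge it has remained open, even for $N=3$. We show that the answer is yes for all $N$ and $\alpha$.

### New results

Throughout, $\Omega\subset\mathbb R^N$ is any bounded open set, $N\ge3$, and
$$
m>\frac{2N}{N-2},\qquad s=\frac m{m-1},\qquad q_*=\frac{2N}{N+2}>s .
$$
We assume that $g(0)=0$ and that, for some $c_0,c_1>0$ and all $a,a'\in\mathbb R$,
$$
c_0|a-a'|^m\le (g(a)-g(a'))(a-a')\le c_1(1+|a|+|a'|)^{m-2}(a-a')^2. \tag{1.2}
$$
The model damping satisfies (1.2) with $m=\alpha+2$. Fix $q>q_*$ and use the Stepanov norm
$$
\|f\|_S=\sup_t\Big(\int_t^{t+1}\|f(\tau)\|_q^s\,d\tau\Big)^{1/s}.
$$
Forces given on $\mathbb R_+$ are extended by zero. For $q=2$ we have $\|f\|_S\le\|f\|_{L^\infty(L^2)}$.

**Theorem 1.** *There is $C=C(\Omega,m,q,c_0,c_1)$ such that every solution of (1.1) on $\mathbb R_+$ satisfies*
$$
\sup_{t\ge0}\|U(t)\|\le\|U(0)\|+C(1+\|f\|_S).
$$

**Theorem 2.** *Let $\|f\|_S<\infty$.*

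*(a) Any two solutions on $\mathbb R_+$ with force $f$ satisfy $\|U(t)-\tilde U(t)\|\to0$ as $t\to\infty$. In particular $\limsup_{t\to\infty}\|U(t)\|\le C(1+\|f\|_S)$ for all initial data.*

*(b) If $f$ is defined on $\mathbb R$ and is $T$-periodic, then (1.1) has exactly one $T$-periodic solution. If $f$ is almost periodic for the norm $\|\cdot\|_S$, then (1.1) has exactly one solution that is almost periodic in $\mathcal H$.*

Section 6 shows that the linear dependence on $f$ is optimal and that resonance does occur for $q<q_*$. We do not treat the endpoint $q=q_*$.

### Method

Supercritical damping is weak in the following sense: concentrated states are overdamped, so the free equation has no uniform decay rate (Proposition 11).

For weakly damped *linear* systems, Laurent and Rivas [15] showed that uniform decay is not needed to exclude resonance. A non-uniform decay rate suffices if it is *integrable*, because the contributions of the past can then be summed. They obtain such rates from regularity of the force, and use the equation to convert time regularity into space regularity.

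Our argument resembles this strategy, although no theorem of [15] applies here. Since $f$ is rough, we create time regularity by averaging the solution over a time $h$. The role of the decay rate is played by the dissipation carried by structures that live longer than $h$.

To motivate its definition, note that an overdamped bump of radius $r$ and speed $A$ has height about $r^2A^{m-1}$, hence lifetime about $r^2A^{m-2}$. We therefore measure the dissipation on the balls where $r^2A^{m-2}\gtrsim h$. Section 3 proves, using superharmonic weights, that this quantity is $O(h^{-1-\varepsilon})$, which is integrable in $h$. Section 4 sums over dyadic $h$.

## 2. Preliminaries

### Notation

Since $\Omega$ is bounded, we may assume $q\le2$. Put
$$
\sigma=\frac m{m-2},\qquad n=N-2\sigma,\qquad \frac1\kappa=1-\frac sq .
$$
Then $1<\sigma<N/2$ and $0<n<N-2$. Moreover
$$
\frac2m+\frac1\sigma=1,\qquad \frac1s=\frac12+\frac1{2\sigma},\qquad \frac n{1+\sigma}=N\Big(1-\frac s{q_*}\Big)<\frac N\kappa .
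$$
By the last inequality we can fix $\varepsilon\in(0,1]$ such that
$$
\beta:=\frac{1+\varepsilon}{1+\varepsilon+\sigma}\le\frac N{n\kappa}. \tag{2.1}
$$
Constants $c,C$ depend only on $\Omega,m,q,c_0,c_1$, and subscripts $K,F$ indicate further dependence. Unmarked spatial integrals are over $\Omega$.

### Solutions

Let $V=H_0^1\cap L^m$ and $f\in L^s_{\rm loc}(I;L^s)$. A *solution* on an interval $I$ is a function $u\in C(I;H_0^1)\cap C^1(I;L^2)$, with $u_t\in L^m_{\rm loc}(I;L^m)$, that satisfies (1.1) as a $V'$-valued distribution.

Suppose $z$ has this regularity and $z_{tt}-\Delta z=H\in L^s_{\rm loc}(I;L^s)$. For every Lipschitz function $\psi(x)$,
$$
\frac12\frac d{dt}\int\psi(z_t^2+|\nabla z|^2)+\int z_t\nabla\psi\cdot\nabla z=\int\psi Hz_t. \tag{2.2}
$$
If also $z\in L^m_{\rm loc}(I;L^m)$, then
$$
\frac d{dt}\int\psi zz_t-\int\psi z_t^2+\int\nabla z\cdot\nabla(\psi z)=\int\psi Hz. \tag{2.3}
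$$
To prove these identities, mollify in time. The multipliers then take values in $V$, and every term passes to the limit.

By (2.2), (1.2) and Young's inequality, two solutions with forces $f,\tilde f$ satisfy, for $t'\le t$,
$$
\|U(t)-\tilde U(t)\|^2+c_0\int_{t'}^t\|u_t-\tilde u_t\|_m^m\le\|U(t')-\tilde U(t')\|^2+C\int_{t'}^t\|f-\tilde f\|_s^s. \tag{2.4}
$$

Existence is classical [5, 16]. The operator $(u,v)\mapsto(-v,-\Delta u+g(v))$, defined when $v\in V$ and $-\Delta u+g(v)\in L^2$, is maximal monotone in $\mathcal H$: its resolvent equation is a coercive convex minimization problem on $V$. This gives solutions for smooth compactly supported data and forces. Then (2.4) and density give a unique solution for all $U(0)\in\mathcal H$ and $f\in L^s_{\rm loc}(L^s)$. For $f\in L^\infty(L^2)$ these are the usual weak solutions.

### Superharmonic weights

Fix $\gamma\in(n,N-2)$ and put $\theta=\gamma/(N-2)\in(0,1)$. For an at most countable family of balls $\mathcal B=\{B(x_i,r_i)\}$, define
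$$
|\mathcal B|=\sum_ir_i^n,\qquad \psi_{\mathcal B}(x)=\min\Big\{1,\ \sum_i\Big(\frac{r_i}{|x-x_i|}\Big)^{N-2}\Big\}^{\theta}.
$$
The weight increases with the family, lies in $[0,1]$, and equals $1$ on each ball.

**Lemma 3.** *Let $\psi=\psi_{\mathcal B}$.*

*(a) If $1\le\ell<\infty$ and $0<\beta'\le\min\{1,N/(n\ell)\}$, then $\|\psi\|_{L^\ell(\Omega)}\le C(\ell,\beta')|\mathcal B|^{\beta'}$.*

*(b) If $\mathcal B$ is finite and nonempty, then $\psi$ is positive and Lipschitz. With $b=|\nabla\psi|/\psi$ and $\nu=(1-\theta)/(2\theta)$, we have, for $z\in H_0^1$,*
$$
\int\psi b^{2\sigma}\le C|\mathcal B|,\qquad \int\nabla z\cdot\nabla(\psi z)\ge\int\psi\,(|\nabla z|^2+\nu b^2z^2).
$$

*(c) If $\phi\in C_c^\infty(\Omega)$, then $\psi\phi\in H_0^1\cap L^\infty$ and $\|\nabla(\psi\phi)\|_2\le3\|\nabla\phi\|_2$. For $z\in H_0^1$,*
$$
\Big|\int\nabla z\cdot\nabla(\psi\phi)\Big|\le3\Big(\int\psi|\nabla z|^2\Big)^{1/2}\|\nabla\phi\|_2 .
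$$

*Proof.* Write $P_i=(r_i/|x-x_i|)^{N-2}$, $P=\sum P_i$ and $\Psi=\min\{1,P\}$, so that $\psi=\Psi^\theta$.

(a) By subadditivity, $\psi\le\sum_i\min\{1,P_i\}^\theta$. Since $\gamma>n$, the $i$-th term has norm $Cr_i^n$ in $L^{N/n}(\mathbb R^N)$. Thus $\|\psi\|_{N/n}\le C|\mathcal B|$. Now use $\psi^\ell\le\psi^{\beta'\ell}$ and Hölder's inequality on $\Omega$.

(b) The function $\Psi$ is positive and superharmonic, and $|\nabla\Psi|\le(N-2)\Psi/\min r_i$. We have $b=0$ a.e. on $\{P\ge1\}$. On $\{P<1\}$ we have $|x-x_i|>r_i$ for all $i$, and $b\le\gamma\sum_i(P_i/P)|x-x_i|^{-1}$. There, Jensen's inequality gives
$$
\psi b^{2\sigma}\le CP^{\theta-1}\sum_iP_i|x-x_i|^{-2\sigma}\le C\sum_iP_i^\theta|x-x_i|^{-2\sigma}.
$$
Since $\gamma+2\sigma>N$, the integral of the $i$-th term over $\{|x-x_i|>r_i\}$ is $Cr_i^n$. This proves the first inequality.

For $z\in C_c^\infty(\Omega)$, test $-\Delta\Psi\ge0$ with $\theta\Psi^{\theta-1}z^2$. This gives $\int z\nabla\psi\cdot\nabla z\ge\nu\int\psi b^2z^2$. The second inequality follows by density.

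(c) For a finite nonempty family, testing $-\Delta\Psi\ge0$ with $\phi^2/\Psi$ gives $\|b\phi\|_2\le2\|\nabla\phi\|_2$. Both estimates follow from $|\nabla(\psi\phi)|\le\psi(|\nabla\phi|+b|\phi|)$. For a countable family, exhaust it by finite ones and pass to the weak limit in $H_0^1$. ∎

### Concentration sets

We use the Fefferman–Phong inequality [7]; see [6] for a short proof.

> Let $N\geq3$ and $1<\sigma\le N/2$. If $W\ge0$ and $\int_{B(x,r)}W^\sigma\le\lambda^\sigma r^{N-2\sigma}$ for all balls, then $\int_{\mathbb R^N}W\phi^2\le C(N,\sigma)\lambda\|\nabla\phi\|_2^2$ for all $\phi\in H^1(\mathbb R^N)$.

Let $0\le\rho\in L^1(\Omega)$, extended by zero, and let $\lambda>0$. Call an open ball $B(x,r)\subset\mathbb R^N$ *heavy* if $\int_{B(x,r)}\rho>\lambda^\sigma r^n$. Let $O(\rho,\lambda)$ be the union of the heavy balls, and set
$$
X(\rho,\lambda)=\int_{O(\rho,\lambda)}\rho .
$$

**Lemma 4.** *Let $O=O(\rho,\lambda)$.*

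*(a) Every ball satisfies $\int_{B(x,r)\setminus O}\rho\le\lambda^\sigma r^n$. Consequently $\int_{\Omega\setminus O}\rho^{1/\sigma}\phi^2\le C\lambda\|\nabla\phi\|_2^2$ for $\phi\in H_0^1$.*

*(b) $O$ is covered by a family $\mathcal B$ with $|\mathcal B|\le5^n\lambda^{-\sigma}X(\rho,\lambda)$.*

*(c) If $\rho\le k\rho'$, then $X(\rho,k^{1/\sigma}\lambda)\le kX(\rho',\lambda)$.*

*Proof.* (a) A ball is either not heavy or contained in $O$. Apply the Fefferman–Phong inequality to $W=\rho^{1/\sigma}1_{\Omega\setminus O}$.

(b) Heavy balls have bounded radii. Vitali's covering lemma gives disjoint heavy balls whose fivefold enlargements cover $O$. Sum their defining inequalities.

(c) We have $O(\rho,k^{1/\sigma}\lambda)\subset O(\rho',\lambda)$. ∎

## 3. An integrable decay rate

In Sections 3 and 4, $u$ is the solution with $U(0)=0$, extended by zero to $t<0$. We write $v=u_t$, fix $F\ge1+\|f\|_S$, and set $h_0=F^{s/\sigma}\ge1$. Thus
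$$
h_0^\sigma=F^s,\qquad h_0F^s=F^2 .
$$

For $h\ge1$ define the backward average
$$
M_h\varphi(t)=\frac1h\int_{-\infty}^te^{-(t-\tau)/h}\varphi(\tau)\,d\tau,\qquad\text{so that}\quad h\,\partial_tM_h\varphi=\varphi-M_h\varphi .
$$
It is an average against a probability measure. For scalar $\varphi\ge0$, summing over unit intervals gives
$$
M_h\varphi\le2\sup_t\int_t^{t+1}\varphi . \tag{3.1}
$$
In particular $\|M_hf(t)\|_q\le2F$. Put
$$
y_h=M_hv=\frac{u-M_hu}h,\qquad \rho_h=M_h(|v|^m).
$$
For every $t$ we have $y_h(t)\in V$, $\rho_h(t)\in L^1$ and $|y_h|^m\le\rho_h$.

**Proposition 5 (weighted estimate).** *Let $h,K\ge1$ and $0\le t\le T$, and put $\Xi=\sup_{\tau\le T}X(\rho_h(\tau),Kh)$. For every family $\mathcal B$, at time $t$,*
$$
\int\psi_{\mathcal B}\Big(\rho_h+h|\nabla y_h|^2+\frac{v^2}h\Big)\le C_*\min\Big\{1,\frac Th\Big\}\,\Xi+C_*Kh^\sigma|\mathcal B|+C_KF^s|\mathcal B|^\beta. \tag{3.2}
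$$
*The constant $C_*$ does not depend on $K$.*

*Proof.* By monotone convergence we may assume that $\mathcal B$ is finite and nonempty. Write $\psi=\psi_{\mathcal B}$, $y=y_h$, $\rho=\rho_h$ and $w=v-y=hy_t$. By (2.1) and Lemma 3(a),
$$
\int\psi\le C\|\psi\|_\kappa\le C|\mathcal B|^\beta. \tag{3.3}
$$

*Step 1: an identity.* Subtracting from (1.1) its average gives
$$
h(y_{tt}-\Delta y)+g(v)-M_hg(v)=f-M_hf .
$$
The function $y$ has the regularity required in (2.2) and (2.3), so we may multiply by $\psi v=\psi(y+hy_t)$. Since $yw+w^2/2=(v^2-y^2)/2$, we obtain
$$
\begin{aligned}
&\frac d{dt}\int\psi\Big(\frac{v^2-y^2}2+\frac{h^2}2|\nabla y|^2\Big)+h\int\nabla y\cdot\nabla(\psi y)+\int\psi\,\big(g(v)-M_hg(v)\big)v\\
&\qquad=\frac1h\int\psi w^2-h\int w\nabla\psi\cdot\nabla y+\int\psi\,(f-M_hf)v .
\end{aligned} \tag{3.4}
$$

*Step 2: the damping term.* We use the convexity argument behind the multipliers of Zames and Falb [19]. Let $G(a)=\int_0^ag$ and $\Gamma(a)=ag(a)-G(a)$. By (1.2),
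$$
(g(a)-g(a'))a-\Gamma(a)+\Gamma(a')=G(a)-G(a')-g(a')(a-a')\ge\frac{c_0}m|a-a'|^m. \tag{3.5}
$$
The case $a=0$ and the upper bound in (1.2) give $\frac{c_0}m|a'|^m\le\Gamma(a')\le C(1+|a'|^m)$. Define
$$
\omega(t,x)=\frac1h\int_{-\infty}^te^{-(t-\tau)/h}|v(t,x)-v(\tau,x)|^m\,d\tau .
$$
Take $a=v(t,x)$ and $a'=v(\tau,x)$ in (3.5), and average in $\tau$. This gives
$$
\big(g(v)-M_hg(v)\big)v\ge h\,\partial_tM_h\Gamma(v)+\frac{c_0}m\,\omega. \tag{3.6}
$$
Jensen's and Minkowski's inequalities give $|w|^m\le\omega$ and $\rho^{1/m}\le|v|+\omega^{1/m}$. Hence
$$
\rho+|v|^m\le C(|y|^m+\omega). \tag{3.7}
$$

*Step 3: a differential inequality.* Set
$$
Q=\int\psi\Big(M_h\Gamma(v)+\frac{v^2-y^2}{2h}+\frac h2|\nabla y|^2\Big),
$$
$$
D=\int\psi\,(\omega+h|\nabla y|^2+hb^2y^2),\qquad Z=\int\psi\,(\rho+|v|^m+h|\nabla y|^2).
$$
The function $Q$ is locally absolutely continuous and $Q(0)=0$. The bounds on $\Gamma$, together with $y^2\le\frac{c_0}m\rho+C$, give
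$$
c\int\psi\Big(\rho+h|\nabla y|^2+\frac{v^2}h\Big)-C\int\psi\le Q\le CZ+C\int\psi. \tag{3.8}
$$
Young's inequality, used the second time with exponents $m/2$ and $\sigma$, gives
$$
\frac{w^2}h+hb|w||\nabla y|\le\frac h2|\nabla y|^2+(1+hb^2)w^2\le\frac h2|\nabla y|^2+\frac{c_0}{2m}\omega+C(1+h^\sigma b^{2\sigma}).
$$
Insert this, (3.6) and both parts of Lemma 3(b) into (3.4). For a.e. $t$,
$$
hQ'+cD\le C\int\psi+Ch^\sigma|\mathcal B|+\int\psi|f-M_hf||v|. \tag{3.9}
$$

*Step 4: coercivity outside the concentration set.* Let $O=O(\rho(t),Kh)$. On $O$ use $|y|^m\le\rho$. Outside $O$ use $|y|^m\le\rho^{1/\sigma}y^2$ and Lemma 4(a) with $\phi=\psi^{1/2}y$. Then
$$
\int\psi|y|^m\le\Xi+CKh\|\nabla(\psi^{1/2}y)\|_2^2\le\Xi+CKD .
$$
By (3.7), $Z\le C\Xi+CKD$. The term $cD$ in (3.9) is therefore at least $2c'Z/K-C\Xi/K$, with $c'>0$ and $C$ independent of $K$.

By Young's and Hölder's inequalities,
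$$
\int\psi|f-M_hf||v|\le\frac{c'}KZ+C_K\|\psi\|_\kappa\big(\|f(t)\|_q^s+F^s\big).
$$
Using (3.3) and the upper bound in (3.8), we find $c''\in(0,1]$, independent of $K$, such that a.e. on $(0,T)$,
$$
hQ'+\frac{c''}KQ\le\frac CK\,\Xi+Ch^\sigma|\mathcal B|+C_K|\mathcal B|^\beta\big(\|f(t)\|_q^s+F^s\big).
$$

Integrate from $Q(0)=0$. For the first two terms on the right, use
$$
\frac1h\int_0^te^{-c''(t-\tau)/(Kh)}d\tau\le\min\Big\{\frac K{c''},\frac Th\Big\}.
$$
For the last term, use (3.1) with $Kh/c''$ in place of $h$. The lower bound in (3.8) now gives (3.2). ∎

**Proposition 6 (integrable decay).** *There is a constant $\Lambda\ge1$, depending only on $\Omega,m,q,c_0,c_1$, such that for all $t\ge0$ and $h\ge1$,*
$$
X(\rho_h(t),\Lambda h)\le CF^s\Big(\frac{h_0}h\Big)^{1+\varepsilon}. \tag{3.10}
$$

*Proof.* First choose $k\ge2$, and then $\Lambda\ge1$, so that
$$
2C_*k^{-\varepsilon}\le\tfrac12,\qquad 5^nC_*k^{1+1/\sigma}\Lambda^{1-\sigma}\le\tfrac14 .
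$$
This is possible because $\sigma>1$. Put $K=k^{1+1/\sigma}\Lambda$. Fix $T>0$ and let $X_h=\sup_{t\le T}X(\rho_h(t),\Lambda h)$. Then
$$
X_h\le\frac1h\int_0^T\|v\|_m^m<\infty. \tag{3.11}
$$
Comparing kernels gives $\rho_h\le k\rho_{kh}$. By Lemma 4(c), the quantity $\Xi$ in Proposition 5 is at most $kX_{kh}$.

For $t\le T$, Lemma 4(b) covers $O(\rho_h(t),\Lambda h)$ by a family with $|\mathcal B|\le5^n(\Lambda h)^{-\sigma}X_h$. Its weight equals $1$ on that set. Apply (3.2) and take the supremum over $t\le T$:
$$
X_h\le C_*\min\{1,T/h\}\,kX_{kh}+\tfrac14X_h+CF^s(h^{-\sigma}X_h)^\beta .
$$
By Young's inequality, the last term is at most
$$
\tfrac14X_h+C(F^sh^{-\sigma\beta})^{1/(1-\beta)}=\tfrac14X_h+CF^s(h_0/h)^{1+\varepsilon}.
$$
Therefore
$$
X_h\le2C_*\min\{1,T/h\}\,kX_{kh}+CF^s(h_0/h)^{1+\varepsilon}. \tag{3.12}
$$

By (3.11), the first term on the right is $O(h^{-2})$ for fixed $T$. Since $\varepsilon\le1$, the number $\Sigma=\sup_{h\ge1}h^{1+\varepsilon}X_h$ is finite. Now (3.12) gives
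$$
\Sigma\le2C_*k^{-\varepsilon}\Sigma+CF^sh_0^{1+\varepsilon}\le\tfrac12\Sigma+CF^sh_0^{1+\varepsilon}.
$$
The resulting bound on $\Sigma$ is independent of $T$. ∎

## 4. Summation: proof of Theorem 1

By (2.4), it suffices to treat $U(0)=0$. Fix $t\ge0$; all functions in this section are evaluated at time $t$. For $j\ge0$ put
$$
h_j=2^jh_0,\qquad y_j=y_{h_j},\qquad\rho_j=\rho_{h_j},\qquad O_j=O(\rho_j,\Lambda h_j).
$$

**The weights.** By (3.10) and Lemma 4(b), $O_j$ is covered by a family $\mathcal B_j$ with $|\mathcal B_j|\le C2^{-j(\sigma+1+\varepsilon)}$. Let $\psi_j$ be the weight of the combined family $(\mathcal B_i)_{i\ge j}$. Let $\psi_{-1}$ be the weight of one fixed ball containing $\Omega$. On $\Omega$,
$$
1=\psi_{-1}\ge\psi_0\ge\psi_1\ge\cdots,\qquad \psi_j=1\ \text{ on }O_j .
$$
For every $j\ge0$, the family defining $\psi_{j-1}$ has $|\mathcal B|\le C2^{-j(\sigma+1+\varepsilon)}$.

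Apply (3.2) to this family with $h=h_j$ and $K=\Lambda$. By (3.10) and (2.1), each of the three terms on the right is at most $CF^s2^{-j(1+\varepsilon)}$. Multiplying by $h_j$ gives
$$
E_j:=\int\psi_{j-1}\big(h_j\rho_j+h_j^2|\nabla y_j|^2+v^2\big)\le CF^22^{-j\varepsilon}. \tag{4.1}
$$
The case $j=0$ gives $\|v\|_2\le CF$. It remains to bound $\|\nabla u\|_2$.

**The averaged equation.** We have $u=M_{h_j}u+h_jy_j$. Averaging (1.1) gives
$$
-\Delta M_{h_j}u=A_j+R_j\ \text{ in }V',\qquad A_j=\frac{y_j}{h_j}-M_{h_j}g(v),\quad R_j=M_{h_j}f-\frac v{h_j}. \tag{4.2}
$$
This holds at every time, because all the terms are continuous in time with values in $V'$. By (1.2) and Jensen's inequality,
$$
|A_j|\le C(1+\rho_j^{1/s}). \tag{4.3}
$$

**Splitting a test function.** Let $\phi\in C_c^\infty(\Omega)$ with $\|\nabla\phi\|_2=1$, and put $\phi_j=(\psi_{j-1}-\psi_j)\phi$. Then $\phi_j\in V$ and
$$
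|\phi_j|\le\psi_{j-1}1_{\Omega\setminus O_j}|\phi| .
$$
We test $\phi_j$ against the equation averaged at its own time scale:
$$
\int\nabla u\cdot\nabla\phi_j=h_j\int\nabla y_j\cdot\nabla\phi_j+\int(A_j+R_j)\phi_j .
$$

By Lemma 3(c), the first term on the right has modulus at most $6E_j^{1/2}$. Since $\frac1s=\frac12+\frac1{2\sigma}$, Lemma 4(a) gives
$$
\int\rho_j^{1/s}|\phi_j|\le\Big(\int\psi_{j-1}\rho_j\Big)^{1/2}\Big(\int_{\Omega\setminus O_j}\rho_j^{1/\sigma}\phi^2\Big)^{1/2}\le CE_j^{1/2}.
$$
Poincaré's inequality gives $\int|v||\phi_j|\le CE_j^{1/2}$. Finally, let $1/\ell=1/q_*-1/q>0$. Hölder's and Sobolev's inequalities give
$$
\int(1+|M_{h_j}f|)|\phi_j|\le CF\|\psi_{j-1}\|_\ell,
$$
and $\|\psi_{j-1}\|_\ell$ decays geometrically in $j$ by Lemma 3(a). With (4.1) and (4.3), these bounds give a constant $\delta>0$ such that
$$
\Big|\int\nabla u\cdot\nabla\phi_j\Big|\le CF2^{-j\delta}.
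$$

By Lemma 3(a) and (c), $\psi_j\phi\to0$ weakly in $H_0^1$. We may therefore sum over $j>J$ and obtain
$$
\Big|\int\nabla u\cdot\nabla(\psi_J\phi)\Big|\le CF2^{-J\delta}\qquad(J\ge-1). \tag{4.4}
$$
The case $J=-1$ gives $\|\nabla u(t)\|_2\le CF$. Taking $F=1+\|f\|_S$ proves Theorem 1. ∎

## 5. Proof of Theorem 2

A solution on $\mathbb R$ *starts from rest* if it vanishes on some half-line $(-\infty,t_0]$. By translation, Sections 3 and 4 apply to such solutions, uniformly in $t_0$. If $1+\|f\|_S\le F$, then Theorem 1, (2.4) with $\tilde u=0$, and (3.1) give
$$
\|U(t)\|+\int_t^{t+1}\|v\|_m^m+\|\rho_h(t)\|_1\le C_F\qquad(t\in\mathbb R,\ h\ge1). \tag{5.1}
$$

The next lemma replaces the missing embedding $H_0^1\subset L^m$.

**Lemma 7.** *There is $\delta_1>0$ with the following property. If $u$ starts from rest and $1+\|f\|_S\le F$, then for all $t$ and $R\ge1$ we can write $u(t)=u^\sharp+u^\flat$, with $u^\flat\in V$ and*
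$$
\|\nabla u^\sharp\|_2\le C_FR^{-\delta_1},\qquad\|u^\flat\|_m\le C_FR .
$$

*Proof.* It suffices to treat $R=2^J$ with $J\ge0$. In the notation of Section 4, set
$$
\mu=\rho_J^{1/s}1_{\Omega\setminus O_J},\qquad\Theta=(1-\psi_J)\big(A_J+R_J1_{\{|R_J|\le2^J\}}\big),
$$
both extended by zero outside $\Omega$. Then $|\Theta|\le C(\mu+2^J)$. By Lemma 4(a) and the Cauchy–Schwarz inequality, $|\Theta|\in H^{-1}$. Let $\zeta\in H_0^1$ solve $-\Delta\zeta=\Theta$, and define
$$
u^\sharp=M_{h_J}u-\zeta,\qquad u^\flat=h_Jy_J+\zeta .
$$

For $\phi\in C_c^\infty(\Omega)$ with $\|\nabla\phi\|_2=1$, testing (4.2) with $(1-\psi_J)\phi$ gives
$$
\int\nabla u^\sharp\cdot\nabla\phi=\int\nabla(u-h_Jy_J)\cdot\nabla(\psi_J\phi)+\int_{\{|R_J|>2^J\}}(1-\psi_J)R_J\phi .
$$
The first term is $O_F(2^{-J\delta}+2^{-J\varepsilon/2})$, by (4.4), (4.1) and Lemma 3(c). Since $\|R_J\|_q\le C_F$, the second has modulus at most
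$$
C\|R_J1_{\{|R_J|>2^J\}}\|_{q_*}\le C_F2^{-J(q/q_*-1)} .
$$
This proves the bound on $u^\sharp$.

By (5.1), $\|h_Jy_J\|_m\le C_F2^J$. The weak maximum principle, applied first to bounded truncations of $\Theta$, gives
$$
|\zeta|\le C|x|^{2-N}*|\Theta|\le C|x|^{2-N}*\mu+C2^J .
$$
We estimate this potential by the method of Hedberg and Adams [14, 1]. Let $\mu^*$ be the Hardy–Littlewood maximal function of $\mu$. By Lemma 4(a) and Hölder's inequality, the mean of $\mu$ over any ball of radius $r$ is at most $C(h_Jr^{-2})^{\sigma/s}$. Since $\sigma/s>1$ and $1-s/\sigma=s/m$,
$$
|x|^{2-N}*\mu\le C\int_0^\infty r\min\big\{\mu^*,(h_Jr^{-2})^{\sigma/s}\big\}\,dr\le Ch_J(\mu^*)^{s/m}.
$$
The maximal theorem gives $\|\mu^*\|_s^s\le C\|\rho_J\|_1\le C_F$. Hence $\|\zeta\|_m\le C_F2^J$. ∎

**Lemma 8.** *There is $\vartheta>0$ with the following property. Let $u,\tilde u$ start from rest, with forces satisfying $1+\|f\|_S\le F$ and $1+\|\tilde f\|_S\le F$. For $t\in\mathbb R$ and $\tau\ge1$, put $\eta=\frac1\tau\int_{t-\tau}^t\|f-\tilde f\|_s^s$. Then*
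$$
\|U(t)-\tilde U(t)\|^2\le C_F\big[(\tau^{-1}+\eta)^\vartheta+\tau\eta\big]. \tag{5.2}
$$

*Proof.* Let $z=u-\tilde u$, $H=z_{tt}-\Delta z$ and $\xi=(\tau^{-1}+\eta)^{1/m}$. By (5.1) we may assume $\xi\le1$. By (2.4) and (5.1),
$$
\int_{t-\tau}^t\big(\|z_t\|_m^m+\|f-\tilde f\|_s^s\big)\le C_F\,\tau\xi^m .
$$
On some unit interval $I\subset[t-\tau,t]$ this integral is therefore at most $C_F\xi^m$. The upper bound in (1.2), Hölder's inequality and (5.1) give
$$
\|z_t\|_{L^m(I\times\Omega)}+\|H\|_{L^s(I\times\Omega)}\le C_F\,\xi .
$$

Let $\chi\ge0$ be a translate of a fixed smooth function of integral one, supported in the interior of $I$. Put $\bar z=\int\chi z\,dt$ and $\hat z=z-\bar z$. Then
$$
-\Delta\bar z=\bar H:=\int(\chi H+\chi'z_t)\,dt,\qquad\|\bar H\|_s+\sup_I\|\hat z\|_m\le C_F\,\xi .
$$
We have $\hat z_{tt}-\Delta\hat z=H-\bar H$. Apply (2.3) to $\hat z$ with $\psi=1$ and integrate against $\chi$. This gives
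$$
\int\chi\,\big(\|\nabla\hat z\|_2^2+\|z_t\|_2^2\big)\,dt\le C_F\,\xi^2 .
$$
So there is $t'\in I$ with $\|\nabla\hat z(t')\|_2+\|z_t(t')\|_2\le C_F\xi$.

Apply Lemma 7 to $u(t')$ and $\tilde u(t')$ to write $z(t')=z^\sharp+z^\flat$. Then
$$
\|\nabla z(t')\|_2^2=\int\nabla\hat z(t')\cdot\nabla z(t')+\int\nabla\bar z\cdot\nabla z^\sharp+\int\bar Hz^\flat\le C_F(\xi+R^{-\delta_1}+\xi R).
$$
Take $R=\xi^{-1/2}$ and apply (2.4) between $t'$ and $t$. ∎

**Proof of Theorem 2(a).** Suppose first that both initial data lie in $C_c^\infty(\Omega)^2$. Extend a solution with data $(u_0,u_1)$ to $t<0$ by $\chi_0(t)(u_0+tu_1)$, where $\chi_0$ is smooth, equals $1$ near $0$, and vanishes for $t\le-1$. The extension starts from rest, and its force is bounded for $t<0$.

The two extended forces agree for $t>0$. So (5.2), with $\tau=t\geq1$ and $\eta=0$, gives $\|U(t)-\tilde U(t)\|^2=O(t^{-\vartheta})$. General data follow by density and (2.4). Comparing with the solution with zero data gives the bound on the limit superior.

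**Proof of Theorem 2(b).** For $a\in\mathbb R$, let $u^a$ be the solution with force $f1_{(a,\infty)}$ that vanishes for $t\le a$. By (5.2),
$$
\|U^a(t)-U^{a'}(t)\|^2\le C_F(t-a)^{-\vartheta}\qquad(a'<a\le t-1).
$$
As $a\to-\infty$, $U^a$ therefore converges locally uniformly to a bounded function $U_f$. By (2.4), the velocities converge in $L^m_{\rm loc}(\mathbb R;L^m)$, so $U_f$ is a solution on $\mathbb R$. This limit is the nonlinear counterpart of the series that defines the periodic solution in [15].

The map $f\mapsto U_f$ commutes with time translations. Hence $U_f$ is $T$-periodic if $f$ is.

Next let $f,\tilde f$ satisfy the bounds of Lemma 8, with $0<d:=\|f-\tilde f\|_S^s\le1$. Apply (5.2) to $u^a,\tilde u^a$ with $\tau=d^{-1/2}$, note that $\eta\le Cd$, and let $a\to-\infty$. We obtain
$$
\sup_t\|U_f(t)-U_{\tilde f}(t)\|^2\le C_F\big(d^{\vartheta/2}+d^{1/2}\big).
$$
Take $\tilde f=f(\cdot+p)$, where $p$ is an almost period of $f$. It follows that $U_f$ is almost periodic if $f$ is.

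Finally, the difference of two periodic or almost periodic solutions is almost periodic. By (a) it tends to zero as $t\to+\infty$, so it vanishes identically. ∎

## 6. Sharpness

**Proposition 9.** *The linear growth in $\|f\|_S$ in Theorems 1 and 2 cannot be improved.*

*Proof.* Let $0\ne\phi\in C_c^\infty(\Omega)$ and $f=-A\Delta\phi$ with $A>0$. Then $A\phi$ is a stationary solution. By Theorem 2(a), every solution satisfies $\|U(t)\|\to A\|\nabla\phi\|_2$, which is a fixed multiple of $\|f\|_S$. ∎

For the last two statements, fix $x_0\in\Omega$ and $0\le\phi\in C_c^\infty(\mathbb R^N)$ with $\|\nabla\phi\|_2=1$. For small $r$, the function $\phi_r=r^{1-N/2}\phi((\cdot-x_0)/r)$ lies in $C_c^\infty(\Omega)$ and satisfies $\|\nabla\phi_r\|_2=1$.

**Proposition 10.** *If $s\le p<q_*$, there is a time-independent force $f\in L^p(\Omega)$ for which every solution is unbounded in $\mathcal H$.*

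*Proof.* Let $f=|x-x_0|^{-a}$ with $(N+2)/2<a<N/p$. Then $f\in L^p$. Since $\int f\phi_r\to\infty$ as $r\to0$, we have $f\notin H^{-1}$.

Suppose that some solution is bounded. Given $\eta>0$, write $f=f_1+f_2$ with $f_1\in L^2$ and $\|f_2\|_s\le\eta$. The energy identity gives
$$
c_0\int_0^T\|u_t\|_m^m\le\tfrac12\|U(0)\|^2+\int f_1\,(u(T)-u(0))+\eta\int_0^T\|u_t\|_m .
$$
Since $\eta$ is arbitrary, $\frac1T\int_0^T\|u_t\|_m^m\to0$. By (1.2), $\frac1T\int_0^Tg(u_t)\to0$ in $L^s$. Averaging (1.1) over $(0,T)$ now shows that $-\Delta\big(\frac1T\int_0^Tu\big)\to f$ in distributions. The left side is bounded in $H^{-1}$, a contradiction. ∎

**Proposition 11.** *If $f=0$, then $\sup_{\|U(0)\|\le A}\|U(T)\|=A$ for all $A,T>0$.*

*Proof.* The upper bound follows from (2.4). For the lower bound, take $U(0)=(A\phi_r,0)$ and compare with the stationary solution $A\phi_r$, whose force is $-A\Delta\phi_r$. By (2.4),
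$$
\|U(T)-(A\phi_r,0)\|^2\le CTA^s\|\Delta\phi_r\|_s^s=C'TA^s\,r^{N(1-s/q_*)}.
$$
The right side tends to zero as $r\to0$, because $s<q_*$. ∎

Thus the convergence in Theorem 2(a) is not uniform on bounded sets of initial data, even when $f=0$.

## References

1. D. R. Adams, *A note on Riesz potentials*, Duke Math. J. 42 (1975), 765–778.
2. L. Amerio, G. Prouse, *Uniqueness and almost-periodicity theorems for a non linear wave equation*, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 46 (1969), 1–8.
3. M. Biroli, *Bounded or almost periodic solution of the non linear vibrating membrane equation*, Ricerche Mat. 22 (1973), 190–202.
4. M. Biroli, A. Haraux, *Asymptotic behavior for an almost periodic, strongly dissipative wave equation*, J. Differential Equations 38 (1980), 422–440.
5. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
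6. F. Chiarenza, M. Frasca, *A remark on a paper by C. Fefferman*, Proc. Amer. Math. Soc. 108 (1990), 407–409.
7. C. Fefferman, *The uncertainty principle*, Bull. Amer. Math. Soc. 9 (1983), 129–206.
8. A. Haraux, *Nonresonance for a strongly dissipative wave equation in higher dimensions*, Manuscripta Math. 53 (1985), 145–166.
9. A. Haraux, *Semi-linear hyperbolic problems in bounded domains*, Math. Rep. 3 (1987), 1–281.
10. A. Haraux, *Anti-periodic solutions of some nonlinear evolution equations*, Manuscripta Math. 63 (1989), 479–505.
11. A. Haraux, *Some simple problems for the next generations*, arXiv:1512.06540.
12. A. Haraux, *On the ultimate energy bound of solutions to some forced second-order evolution equations with a general nonlinear damping operator*, Tunisian J. Math. 1 (2019), 59–72.
13. A. Haraux, L. Tebou, *Energy decay estimates for the wave equation with supercritical nonlinear damping*, arXiv:2204.11494.
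14. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.
15. C. Laurent, I. Rivas, *Periodic solutions for weakly damped systems*, arXiv:2605.18321.
16. J.-L. Lions, W. A. Strauss, *Some non-linear evolution equations*, Bull. Soc. Math. France 93 (1965), 43–96.
17. G. Prodi, *Soluzioni periodiche di equazioni a derivate parziali di tipo iperbolico non lineari*, Ann. Mat. Pura Appl. (4) 42 (1956), 25–49.
18. G. Prouse, *Soluzioni limitate dell'equazione delle onde non omogenea con termine dissipativo quadratico*, Ricerche Mat. 14 (1965), 41–48.
19. G. Zames, P. L. Falb, *Stability conditions for systems with monotone and slope-restricted nonlinearities*, SIAM J. Control 6 (1968), 89–108.
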